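\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,yhmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\Dc}{\wideparen{\mathcal D}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cU}{\mathcal U}
\newcommand{\cG}{\mathcal G}
\newcommand{\bP}{\mathbf P}
\newcommand{\Bin}{B_{\mathrm{in}}}
\newcommand{\Bout}{B_{\mathrm{out}}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\tr}{tr}

\title{\large\bf Coadmissible $\Dc$-modules are Noetherian\\ when the cotangent bundle has an ample model}
\author{Claude}
\date{Autonomous unpublished manuscript}

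\begin{document}
\maketitle

\begin{abstract}
Let $X$ be a smooth projective $p$-adic variety whose cotangent bundle has an ample integral model, for example any curve of genus at least two. We prove that coadmissible $\Dc$-modules on $X$ have Hilbert polynomials and form a Noetherian category. Every weakly holonomic module on $X$ has finite length, and is generically an integrable connection on a Zariski closed support.
\end{abstract}

\tableofcontents

\section{Introduction}

Soor \cite{Soor} embeds Bode's category $D_{\mathcal C}(X)$ of $\mathcal C$-complexes on a smooth rigid space $X$ into the category $\operatorname{Strat}(X)$ of quasi-coherent sheaves on an analytic stack, and asks which finiteness condition describes the image. This article is about a related question: how finite are these objects?

The heart of $D_{\mathcal C}(X)$ is the category $\mathcal C_X$ of coadmissible $\Dc$-modules of Ardakov and Wadsley \cite{AW1}. A coadmissible module $M$ is an infinite tower of coherent modules $M_n$ over Banach algebras $\mathcal D_n$, and new constituents can appear at every level $n$. As a result $\mathcal C_X$ is usually not Noetherian. Even the \emph{weakly holonomic} modules, which are those of minimal dimension, can have infinite length \cite[\S8.1]{ABW}, and they need not be connections on any open set.

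The usual response has been to restrict the class of modules. We show that on a large class of projective varieties these pathologies do not occur at all.

Throughout, $K$ is a complete discretely valued field of mixed characteristic, with ring of integers $R$, uniformizer $\pi$ and residue field $k$. Let $X$ be a smooth projective $K$-variety of dimension $d\geqslant1$, which we identify with its analytification.

\begin{defn}
An \emph{ample model} of $\Omega^1_X$ is a flat projective $R$-scheme $\cX$ with generic fibre $X$, together with a vector bundle $\cE$ on $\cX$ which extends $\Omega^1_X$ and is ample on the special fibre $\cX_k$.
\end{defn}

The scheme $\cX$ may be arbitrarily singular. Every curve of genus at least two has an ample model, namely its canonical model with the dualizing sheaf \cite[\S9.4]{Liu}. A variety with ample cotangent bundle over a number field has an ample model at all but finitely many places. By \cite{BD,Xie}, this applies to general complete intersections of high multidegree whose codimension is at least their dimension.

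Write $d(M)$ for the dimension of a coadmissible module in the sense of \cite{ABW}.

\begin{thm}[= Theorem \ref{thm:finite}]\label{thm:A}
Suppose that $\Omega_X^1$ has an ample model.
\begin{enumerate}[(i)]
\item Every $M\in\mathcal C_X$ has a Hilbert polynomial $P_M$, additive in short exact sequences. If $M\neq0$, then $P_M$ has degree $d(M)-d$ and positive leading coefficient.
\item There is a level $n_0$, depending only on the model, such that the exact functor $M\mapsto M_{n_0}$ is faithful.
\item The category $\mathcal C_X$ is Noetherian.
\item Every weakly holonomic module $M$ has finite length, at most the integer $P_M$.
\end{enumerate}
\end{thm}

\begin{cor}[= Corollary \ref{cor:bounded}]
Under the same hypothesis, the $t$-structure on $D_{\mathcal C}(X)\subseteq\operatorname{Strat}(X)$ is bounded and has Noetherian heart.
\end{cor}

The second main result describes weakly holonomic modules geometrically.

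\begin{thm}[cf. \S\ref{sec:structure}]\label{thm:B}
Suppose that $\Omega_X^1$ has an ample model. Let $M$ be weakly holonomic, and let $Y\subseteq X$ be the smallest Zariski closed subset outside which $M$ vanishes. There is a Zariski open $X^\circ\subseteq X$ such that $Y^\circ=Y\cap X^\circ$ is smooth and dense in $Y$, and
\[
M|_{X^\circ}\cong i_+M'.
\]
Here $i:Y^\circ\to X^\circ$ is the inclusion, and $M'$ is a vector bundle with integrable connection which has positive rank on each component of $Y^\circ$.
\end{thm}

In particular $M$ is an integrable connection, possibly zero, on a dense Zariski open subset of $X$. For curves the hypothesis is necessary.

\begin{cor}[cf. \S\ref{sec:sharp}]\label{cor:curves}
For a smooth projective geometrically connected curve $X$, the following are equivalent:
\begin{enumerate}[(i)]
\item $X$ has genus at least two;
\item $\mathcal C_X$ is Noetherian;
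\item every weakly holonomic module has finite length;
\item every weakly holonomic module is a connection outside a finite set.
\end{enumerate}
\end{cor}

The closest earlier results hold on more general spaces, but put conditions on the module. Reichardt \cite{Rei} proves finite length for modules obtained by completing a holonomic $\mathcal D$-module, using Hilbert polynomials over completed Weyl algebras. Hallopeau \cite{Hal} introduces a class of \emph{sub-holonomic} modules on curves, and proves that these have finite length and are generically connections. Bode \cite{Bode2} defines a holonomic category by requiring stability under operations. In Theorems \ref{thm:A} and \ref{thm:B} we assume no finite-order presentation, no bound on multiplicities and no stability property.

Each $M_n$ has a cycle in the total space of $\cE_k$. The proofs come down to two problems.
\begin{itemize}
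\item[] \emph{Problem 1}: Bound these cycles independently of $n$.
\item[] \emph{Problem 2}: Use them to produce algebraic equations over $K$.
\end{itemize}
For Problem 1 we show that the intersection with the zero section does not depend on $n$, and apply the positivity theorem of Fulton and Lazarsfeld \cite{FL}. Restricting a characteristic class to the zero section is classical for algebraic $\mathcal D$-modules \cite{Lau}. Liu, Maxim and Wang \cite[Proposition 3.3]{LMW} combined the same positivity theorem with Kashiwara's index formula to study complex perverse sheaves. For Problem 2 we use that $\mathcal D_n$ has an integral form which is commutative modulo $\pi^n$. We join consecutive levels by sheaves on annuli, and show that traces converge as $n\to\infty$. This is a form of the Riemann extension theorem.

We do not know whether ampleness of $\Omega^1_X$ over $K$ suffices when $d\geqslant2$. We also do not address the description of the essential image asked for in \cite{Soor}.

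\section{Reminders on $\Dc$-modules and on positivity}\label{sec:reminders}

Until \S\ref{sec:sharp} we fix an ample model $(\cX,\cE)$ and an ample line bundle $H$ on $\cX$. Put $h=c_1(H)$. We work with left modules. All statements also hold for right modules, with the same proofs.

Put $\cL=\cE^\vee$. After scaling its embedding in the tangent sheaf by a power of $\pi$, we may assume that $\cL$ preserves $\cO_\cX$ and is closed under brackets. Let
\[
q:E=\Spec\Sym\cL\to\cX,\qquad \bP=\operatorname{Proj}\Sym\cL .
\]
So $E$ is the total space of $\cE$, and $\bP$ is its bundle of lines. Let $s$ be the zero section of $E$, and write $E\setminus0$ for its complement.

Fix a finite covering of $\cX$ by affine opens $\cU$ on which $\cL$ and $H$ are free. We call these \emph{charts}. For a chart $\cU$ we write $S=\Sym\cL(\cU)$, and $U\subseteq X$ for the generic fibre of the formal completion of $\cU$.

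\subsection{The tower of a coadmissible module}

Let $\mathcal A_n$ be the $\pi$-adic completion of the enveloping algebra of $\pi^n\cL$, viewed as a sheaf on $\cX_k$. Put $\mathcal D_n=\mathcal A_n[1/\pi]$. By the PBW theorem, $\pi^n\partial\mapsto\partial$ gives an isomorphism
\begin{equation}\label{eq:comm}
\mathcal A_n/\pi^n\cong(\Sym\cL)/\pi^n .
\end{equation}
We use the following facts, for sufficiently large $n$.
\begin{enumerate}[(A)]
\item \cite[\S6]{AW1}, \cite[\S3]{ST}. We have $\Dc(U)=\lim_n\mathcal D_n(\cU)$, and the transition maps are flat with dense image. A coadmissible module $M$ gives coherent $\mathcal D_n$-modules $M_n$ with $\mathcal D_n\otimes M_{n+1}=M_n$ and $M(U)=\lim_nM_n(\cU)$. The functor $M\mapsto M_n$ is exact.
\item \cite[Theorem 4.3, \S5]{ABW}. The rings $\mathcal D_n(\cU)$ are Auslander--Gorenstein. The sheaves $\Ext^i(M,\Dc)$ are coadmissible right modules of grade at least $i$, with towers $\Ext^i(M_n,\mathcal D_n)$.
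\item \cite[Theorem A]{ABW}. Let $j(M)$ be the grade of $M$, that is, the least $i$ with $\Ext^i(M,\Dc)\neq0$. Put $d(M)=2d-j(M)$. Then $d(M)\geqslant d$ for $M\neq0$.
\end{enumerate}
By (B) and (C), $\Ext^i(M_n,\mathcal D_n)=0$ for $i>d$.

The module $M$ is \emph{weakly holonomic} if $d(M)\leqslant d$. In that case its \emph{dual} $N=\Ext^d(M,\Dc)$ is weakly holonomic, and $M_n=\Ext^d(N_n,\mathcal D_n)$ by biduality.

\subsection{Lattices}

A \emph{lattice} in a coherent $\mathcal D_n$-module $N$ is a coherent $\mathcal A_n$-submodule $L$ with $L[1/\pi]=N$. Lattices exist, and a lattice over an open subset of $\cX_k$ extends to $\cX_k$. Both facts follow in the usual way by extending coherent subsheaves modulo a power of $\pi$.

For $t\leqslant n$, the isomorphism \eqref{eq:comm} makes $L/\pi^t$ a coherent sheaf on $E$ which is flat over $R/\pi^t$. We put
\[
Z(N)=\Supp(L/\pi)\subseteq E_k,\qquad [N]=[L/\pi]\in G_0(E_k).
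\]
Up to scaling, any two lattices are joined by a chain of steps $\pi L\subseteq L'\subseteq L$. For such a step, $L/\pi$ and $L'/\pi$ are extensions of the same two sheaves $L/L'$ and $L'/\pi L$. So $Z(N)$, the multiplicities of $L/\pi$ along its components, and $[N]$ do not depend on $L$. In short exact sequences $[N]$ is additive, and the support of the middle term is the union of the other two.

\subsection{Positivity}

\begin{thm}[{\cite{FL}, \cite[Theorem 12.1]{Ful}}]\label{thm:FL}
Let $F$ be an ample vector bundle of rank $r$ on a projective scheme over a field, with zero section $s$. Let $h$ be an ample class. If $V$ is a closed subvariety of the total space of $F$, of dimension $m\geqslant r$, then
\[
\deg(h^{m-r}\cdot s^*[V])>0 .
\]
\end{thm}

The theorem is often stated for cones. The general case follows because $V$ is rationally equivalent to its cone at infinity. For cones it also holds for ample $\mathbf Q$-twists $F\langle-\varepsilon h\rangle$, as one sees on a finite flat cover where $h$ is sufficiently divisible.

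\section{Supports at a fixed level}

We first compare the grade of a module with the codimension of its support. Some care is needed because $\cX$ is singular. For a coherent $\mathcal D_n$-module $N$ with lattice $L$, put $N^i=\Ext^i(N,\mathcal D_n)$. Let $L^i\subseteq N^i$ be the image of $\Ext^i(L,\mathcal A_n)$, which is a lattice.

\begin{lem}\label{lem:dual}
There is an integer $c$, depending only on the model, such that the following hold for $n>c$.
\begin{enumerate}[(i)]
\item $Z(N^i)$ is contained in $Z(N)$ and has codimension at least $i$. It is empty if $i<\codim Z(N)$. If $i=\codim Z(N)$, it lies in the union of the components of $Z(N)$ of codimension $i$.
\item Let $i\leqslant\codim Z(N)$ and $c<t\leqslant n$. Suppose that on a chart $g\in S$ kills the stalks of $L/\pi^t$ at all points of codimension $i$ in $E_k$. Then $g$ kills $L^i/\pi^{t-c}$ on that chart.
\end{enumerate}
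\end{lem}

\begin{proof}
Work on a chart. Let $\omega$ be the relative dualizing complex of $S$ over $R$, shifted so that $\omega[1/\pi]$ is a line bundle in degree zero. Then $S[1/\pi]$ is a summand of $\omega[1/\pi]^{\oplus r}$ for some $r$. Clearing denominators gives maps $S\to\omega^{\oplus r}\to S$ in the derived category whose composite is $\pi^c$. We choose one $c$ for all charts.

Put $S_t=S/\pi^t$, $\omega_t=\omega\otimes^{\mathbf L}_RR/\pi^t$ and $F=L/\pi^t$. Multiplication by $\pi^c$ on $\Ext^i_{S_t}(F,S_t)$ factors through $\Ext^i_{S_t}(F,\omega_t)^{\oplus r}$. By \eqref{eq:comm} there is also an injection
\[
\Ext^i(L,\mathcal A_n)/\pi^t\hookrightarrow\Ext^i_{S_t}(F,S_t).
\]
Hence $L^i/\pi^{t-c}\cong\pi^c(L^i/\pi^t)$ is a subquotient of $\Ext^i_{S_t}(F,\omega_t)^{\oplus r}$.

The complex $\omega_t$ is dualizing for $S_t$. It is represented by a complex whose $i$-th term $J^i$ is the sum of the injective hulls of the points of codimension $i$. So $\Ext^i(F,\omega_t)$ is a finitely generated subquotient of $\operatorname{Hom}(F,J^i)$. Its support therefore lies in the closure of finitely many codimension $i$ points of $Z(N)$, and it is killed by any $g$ which kills $F$ at those points. This proves (ii), and taking $t=c+1$ proves (i).
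\end{proof}

Fix $n_0\geqslant\max(c+1,3)$ such that (A) and (B) hold for $n\geqslant n_0$. From now on all levels are at least $n_0$.

\begin{cor}\label{cor:dim}
If $M_n\neq0$, then $\dim Z(M_n)=2d-j(M_n)\geqslant d$. If $M$ is weakly holonomic, then every component of $Z(M_n)$ has dimension $d$.
\end{cor}

\begin{proof}
Lemma \ref{lem:dual}(i) gives $j(M_n)\geqslant\codim Z(M_n)$. By the biduality spectral sequence, $M_n$ has on each chart a finite filtration whose graded pieces are subquotients of the modules $(M_n^i)^i$ with $i\geqslant j(M_n)$. So the same lemma gives the opposite inequality. We saw in \S\ref{sec:reminders} that $j(M_n)\leqslant d$.

Suppose that $M$ is weakly holonomic, with dual $N$. Then $M_n=(N_n)^d$, so $Z(M_n)$ lies in the union of the $d$-dimensional components of $Z(N_n)$. Also $Z(N_n)\subseteq Z(M_n)$. The last claim follows.
\end{proof}

\section{Proof of the finiteness theorem}

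The zero section is a regular embedding, so derived pullback gives a map $s^*:G_0(E_k)\to G_0(\cX_k)$.

\begin{prop}\label{prop:class}
For $M\in\mathcal C_X$, the class $s^*[M_n]$ does not depend on $n$.
\end{prop}

\begin{proof}
Let $L$ be a lattice in $M_{n+1}$, and put $C=\mathcal A_n\otimes^{\mathbf L}_{\mathcal A_{n+1}}L$. This complex has coherent cohomology, and $C[1/\pi]=M_n$ by (A).

Modulo $\pi$, the inclusion $\mathcal A_{n+1}\to\mathcal A_n$ is the composite $\Sym\cL_k\to\cO_{\cX_k}\to\Sym\cL_k$. Therefore
\[
C\otimes_R^{\mathbf L}k\cong q^*\mathbf Ls^*(L/\pi).
\]
The right side is bounded, so $C$ is bounded by Nakayama's lemma.

For any coherent $\mathcal A_n$-module $F$, the class of $F\otimes^{\mathbf L}_Rk$ is $[F[1/\pi]]$, because modules killed by $\pi$ contribute zero. Applying this to the cohomology sheaves of $C$ gives $[M_n]=q^*s^*[M_{n+1}]$. Now apply $s^*$.
\end{proof}

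\begin{defn}
The \emph{Hilbert polynomial} of $M\in\mathcal C_X$ is
\[
P_M(l)=\chi(\cX_k,\ s^*[M_n]\otimes H^l),\qquad n\geqslant n_0 .
\]
\end{defn}

\begin{thm}\label{thm:finite}
The polynomial $P_M$ is additive. If $M\neq0$, then $P_M$ has degree $d(M)-d$ and positive leading coefficient, and $\dim Z(M_n)=d(M)$ for all $n\geqslant n_0$. The functor $M\mapsto M_{n_0}$ is faithful, the category $\mathcal C_X$ is Noetherian, and a weakly holonomic module $M$ has length at most $P_M$.
\end{thm}

\begin{proof}
Additivity follows from (A). Suppose that $M_n\neq0$, and let $m=\dim Z(M_n)$. By Corollary \ref{cor:dim} we have $m\geqslant d$. Let $\sum m_V[V]$ be the $m$-dimensional cycle of $L/\pi$, for a lattice $L$ in $M_n$. By Riemann--Roch \cite[Theorem 18.3]{Ful},
\begin{equation}\label{eq:lead}
P_M(l)=\frac{l^{m-d}}{(m-d)!}\sum_Vm_V\deg(h^{m-d}\cdot s^*[V])+\text{lower terms}.
\end{equation}
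The sum is positive by Theorem \ref{thm:FL}. So for each $n\geqslant n_0$, we have $P_M\neq0$ if and only if $M_n\neq0$, and in that case $\deg P_M=\dim Z(M_n)-d$.

The polynomial $P_M$ does not depend on $n$. Hence $M_{n_0}=0$ implies $M=0$. For $M\neq0$ the dimension of $Z(M_n)$ is constant, and it equals $d(M)$ by (B) and Corollary \ref{cor:dim}.

An exact functor which kills no nonzero object is faithful and preserves strict inclusions. Coherent $\mathcal D_{n_0}$-modules form a Noetherian category, so $\mathcal C_X$ is Noetherian.

If $M$ is weakly holonomic, the Hilbert polynomial of each nonzero subquotient of $M$ is a positive integer. Additivity then bounds the length of $M$ by $P_M$.
\end{proof}

For weakly holonomic $M$, formula \eqref{eq:lead} also gives a bound which holds at every level:
\begin{equation}\label{eq:mult}
\sum_Vm_V\leqslant P_M .
\end{equation}

\begin{cor}\label{cor:bounded}
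Every $\mathcal C$-complex on $X$ is bounded.
\end{cor}

\begin{proof}
The cohomology sheaves of a $\mathcal C$-complex are coadmissible, and at any fixed level all but finitely many of them vanish \cite[\S8]{Bode1}. Apply Theorem \ref{thm:finite}.
\end{proof}

\section{Compatibility between adjacent levels}

Let $B$ be the blow-up of $E$ along the ideal $(\pi,\cL)$. Its special fibre is the union of two Cartier divisors. The first is the exceptional divisor $\Bin$, which is the projective completion of $E_k$. The second is the strict transform $\Bout$ of $E_k$, which is the total space of $\cO(-1)$ over $\bP_k$. They meet in $\bP_k$, which is the hyperplane at infinity of $\Bin$ and the zero section of $\Bout$.

Modulo any power of $\pi$, the \emph{outer part} $B\setminus\Bin$ is $E\setminus0$. The \emph{inner part} $B\setminus\Bout$ is a second copy of $E$, with fibre coordinates divided by $\pi$.

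Away from the zero section of the inner part, $B$ maps to $\bP$. Over an open subset of $\bP$ on which $\cO(-1)$ is trivialized, it takes the form
\begin{equation}\label{eq:annulus}
\Spec\cO_\bP[u,v]/(uv-\pi),\qquad \Bin=\{u=0\},\quad\Bout=\{v=0\}.
\end{equation}
The coordinate given by the trivialization is $u$ on the outer part and $1/v$ on the inner part.

\begin{lem}\label{lem:blowup}
Let $M\in\mathcal C_X$, and let $L$ be a lattice in $M_{n+1}$. There are a lattice $L'$ in $M_n$ and a coherent sheaf $\cG_n$ on $B\otimes R/\pi^n$, flat over $R/\pi^n$, which restricts to $L/\pi^n$ on the outer part and to $L'/\pi^n$ on the inner part.
\end{lem}

\begin{proof}
Put $I_j=\mathcal A_{n+1}\cap\pi^j\mathcal A_n$. On a chart, $I_j$ has a topological basis over the functions, consisting of the monomials $\pi^{\max(j-|\alpha|,0)}(\pi^{n+1}\partial)^\alpha$. The map $x\mapsto(x,\pi^{-j}x)$ embeds $I_j/\pi^n$ in $\mathcal A_{n+1}/\pi^n\times\mathcal A_n/\pi^n$, since each basis element goes to a PBW monomial in at least one factor. The powers of the ideal $(\pi,\cL)$ have the same description. So $\bigoplus_jI_j/\pi^n$ is the Rees algebra of $(\pi,\cL)$, reduced modulo $\pi^n$.

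The graded module $\bigoplus_jI_jL$ is finitely generated and has no $\pi$-torsion. Its reduction modulo $\pi^n$ defines a coherent sheaf $\cG_n$ which is flat over $R/\pi^n$. The kernel and cokernel of $I_jL/\pi^n\to L/\pi^n$ are killed by $I_j$, so $\cG_n=L/\pi^n$ on the outer part.

On the inner part we have $\cG_n=L''/\pi^n$, where $L''=\bigcup_j\pi^{-j}I_jL\subseteq M_{n+1}$. This is a finitely generated module over $\mathcal A'=\mathcal D_{n+1}\cap\mathcal A_n$, a ring whose completion is $\mathcal A_n$. Let $L'$ be the completion of $L''$. On a chart write $L''=\mathcal A'^{\oplus r}/J$. Since $L''$ has no $\pi$-torsion, $L'$ has none, and $L'$ is the quotient of $\mathcal A_n^{\oplus r}$ by the closure $\mathcal A_nJ$ of $J$. As $M_{n+1}=\mathcal D_{n+1}^{\oplus r}/J[1/\pi]$, we obtain $L'[1/\pi]=\mathcal D_n\otimes M_{n+1}=M_n$.
\end{proof}

\begin{prop}\label{prop:stable}
Let $M$ be weakly holonomic. There are $n_1\geqslant n_0$ and a closed subset $W\subseteq\bP_k$, empty or of pure dimension $d-1$, such that for all $n\geqslant n_1$:
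\begin{enumerate}[(i)]
\item away from the zero section, $Z(M_n)$ is the cone over $W$;
\item every component of $\Supp\cG_n$ contained in $\bP_k$ has dimension less than $d$.
\end{enumerate}
\end{prop}

\begin{proof}
We may assume that $M\neq0$. We construct a quantity which decreases with $n$.

\emph{Step 1: a positive class.} Choose a rational $\varepsilon>0$ such that $\cE'=\cE_k\langle-\varepsilon h\rangle$ is ample. On $\bP_k$ put
\[
\zeta=c_1(\cO(1)),\qquad \gamma=c_{d-1}\big((\cE_k/\cO(-1))\langle-\varepsilon h\rangle\big).
\]
Let $V\subseteq\bP_k$ be a subvariety of dimension $m$. The pushforward of $\gamma\cdot V$ to $\cX_k$ is the intersection class of the cone over $V$ with the zero section of $\cE'$. The Whitney formula gives $-\zeta\gamma=c_d(\cE')+\varepsilon h\gamma$. We apply Theorem \ref{thm:FL} to the cone over $V$, and to the image of $V$ in the zero section. This yields
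\begin{equation}\label{eq:pos}
\deg(\gamma h^{m-d+1}V)>0\ \text{ if } m\geqslant d-1,\qquad
\deg(-\zeta\gamma h^{m-d}V)>0\ \text{ if } m\geqslant d .
\end{equation}

\emph{Step 2: one level.} The space $E_k\setminus0$ is the complement of two sections $\bP_0$ and $\bP_\infty$ in a $\mathbf P^1$-bundle $\rho$ over $\bP_k$. Let $\overline Z_n$ be the closure in this bundle of the restriction of the cycle of $M_n$ to $E_k\setminus0$. Put
\[
b_n^0=\deg(\gamma\cdot\bP_0\cdot\overline Z_n),\qquad b_n^\infty=\deg(\gamma\cdot\bP_\infty\cdot\overline Z_n).
\]
These numbers have bounded denominators, and they are nonnegative by \eqref{eq:pos}. Since $[\bP_0]-[\bP_\infty]=-\rho^*\zeta$, we have
\begin{equation}\label{eq:one}
b_n^0-b_n^\infty=\deg(-\zeta\gamma\cdot\rho_*\overline Z_n)\geqslant0 .
\end{equation}
Equality forces $\rho_*\overline Z_n=0$, which means that $Z(M_n)$ is a cone.

\emph{Step 3: two levels.} Let $\mathcal K$ be the complex $[\cO(-\Bin)\to\cO]$ on $B$. Since $\pi$ lies in the ideal of $\Bin$, multiplication by $\pi$ is null-homotopic on $\mathcal K$. For any vector bundle $F$ on $B$, the complex $R\Gamma(B,\cG_n\otimes\mathcal K\otimes F)$ is perfect over $R/\pi^n$, because $\cG_n$ is flat and $\Bin$ is proper. Lemma \ref{lem:euler} gives
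\[
\chi\big((\cG_n/\pi)\otimes\mathcal K\otimes F\big)=0 .
\]

Let $m\geqslant d$ be the dimension of $\Supp\cG_n$, and let $\alpha$ be the $m$-dimensional cycle of $\cG_n/\pi$. The Riemann--Roch class of $(\cG_n/\pi)\otimes\mathcal K$ on $\Bin$ is $\Bin\cdot\alpha$ plus terms of lower dimension. So $\Bin\cdot\alpha$ has degree zero against every homogeneous polynomial of degree $m-1$ in Chern classes of bundles on $B$. One such polynomial is $\gamma h^{m-d}$, where we extend $\zeta$ to $B$ as $c_1(\cO(-\Bin))$.

Let $\nu$ be the part of $\alpha$ supported in $\bP_k$. If $m>d$, then $\alpha=\nu$ by Lemma \ref{lem:blowup}. We get $\deg(\zeta\gamma h^{m-d}\nu)=0$, which contradicts \eqref{eq:pos}. So $m=d$. The outer components of $\alpha$ now contribute $b^0_{n+1}$ to $\deg(\gamma\cdot\Bin\cdot\alpha)$. The inner components contribute $-b_n^\infty$, because $\zeta$ is the class of the hyperplane at infinity of $\Bin$. Hence
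\begin{equation}\label{eq:two}
b_n^\infty-b^0_{n+1}=\deg(-\zeta\gamma\cdot\nu)\geqslant0,
\end{equation}
with equality only if $\nu=0$.

By \eqref{eq:one} and \eqref{eq:two}, the sequence $b_n^0\geqslant b_n^\infty\geqslant b_{n+1}^0\geqslant\cdots\geqslant0$ is constant from some level $n_1$ on. This proves (ii). It also shows that for $n\geqslant n_1$, away from the zero section, $Z(M_n)$ is the cone over some $W_n$ which is empty or of pure dimension $d-1$.

\emph{Step 4: $W_n=W_{n+1}$.} Let $\eta$ be a generic point of $W_n\cup W_{n+1}$. Lift a transcendence basis of $k(\eta)$ to functions $y$ near $\eta$, and put $\Lambda=R[y]_{(\pi)}/\pi^n$. Let $G$ be the localization at $\eta$ of $\cG_n$ on \eqref{eq:annulus}. By Steps 2 and 3, the support of $\cG_n$ on \eqref{eq:annulus} has image of dimension at most $d-1$ in $\bP_k$. So $G$ is killed by a power of the maximal ideal of $\eta$. Therefore
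\begin{equation}\label{eq:finite}
G\text{ is finite over }\Lambda[u,v]/(uv-\pi)\text{ and flat over }\Lambda .
\end{equation}

Suppose that $\eta\notin W_n$. Then $G$ is supported on $\{v=0\}$, so the kernel and cokernel of $u$ on $G$ have finite length. Thus $u:G\to G$ is a perfect complex over $\Lambda$, on which $\pi=uv$ is null-homotopic. Up to sign, its Euler characteristic modulo $\pi$ is the rank of $G/\pi$ over $k(y)[u]$. This rank is positive because $\eta\in W_{n+1}$, which contradicts Lemma \ref{lem:euler}. Exchanging $u$ and $v$ excludes $\eta\notin W_{n+1}$ in the same way.
\end{proof}

\section{Passing to the generic fibre}

The next result is our substitute for a characteristic variety over $K$.

\begin{prop}\label{prop:equations}
Let $M$ be weakly holonomic. There is a Zariski closed cone $C\subseteq T^*X$ of dimension $d$ with the following property. On each chart, $C$ is the zero set of finitely many homogeneous $g_i\in S$ such that, for every $t$ and all sufficiently large $n$, some lattice $L$ in $M_n$ has $L/\pi^t$ killed by all the $g_i$.
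\end{prop}

\begin{proof}
Let $N$ be the dual of $M$. By Lemma \ref{lem:dual}(ii), it is enough to arrange that for every $t$ and all large $n$, some lattice $L$ in $N_n$ has the following property: the $g_i$ kill $L/\pi^t$ at the generic points of $Z(N_n)$.

Apply Proposition \ref{prop:stable} to $N$. If $W$ is empty, take the $g_i$ to be a basis of $\cL$ and go to Step 5. So assume that $W$ is not empty.

\emph{Step 1: traces.} Choose a very ample line bundle $\mathcal N=\cO(a)\otimes H^b$ on $\bP$, with $a\geqslant1$, which has sections $y_1,\dots,y_d$ without common zero on $W$. They define a map from a neighbourhood of $W$ to $\mathbf P_R^{d-1}$, and this map is finite on $W$. We can cover $\mathbf P_k^{d-1}$ by affine opens $\Spec\Gamma\subseteq\{y_i\neq0\}\subseteq\mathbf P^{d-1}_R$ such that $\cO(-1)$ is trivial near the part of $W$ above $\Spec\Gamma$. Fix one such open and a trivialization, with coordinate $u$.

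Let $n\geqslant n_1$, and let $L$ be a lattice in $N_n$. Let $F$ be the part of $(L/\pi^n)|_{E\setminus0}$ above $\Spec\Gamma$. It is finite over $(\Gamma/\pi^n)[u^{\pm1}]$ and flat over $R/\pi^n$, so it is a perfect module. Its generic stalk $F_\eta$ is free. The rank $r_n$ of $F_\eta$ is bounded independently of $n$, by \eqref{eq:mult}.

Fix $f\in H^0(\bP,\mathcal N)$ and $m\geqslant0$, and put $\varphi=(f/y_i)^m$. Write
\[
\tr(\varphi\mid F)=\sum_{j\in\mathbf Z}\tau_{n,j}u^j,\qquad\tau_{n,j}\in\Gamma/\pi^n .
\]
This trace can be computed on $F_\eta$.

Modulo $\pi^{n-1}$ the trace does not depend on $L$. Indeed, a step $\pi L\subseteq L'\subseteq L$ gives maps $F'\rightleftarrows F$ which commute with $\varphi$ and whose composites are $\pi$. So $\pi\tr(\varphi\mid F)=\pi\tr(\varphi\mid F')$.

\emph{Step 2: convergence.} Put $\Lambda=\Gamma_{(\pi)}/\pi^n$. Let $G$ be the sum of the localizations of $\cG_n$ on \eqref{eq:annulus} at the generic points of $W$. It satisfies \eqref{eq:finite}. By Lemma \ref{lem:trace} there is an element
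\[
\theta=\sum_{j\geqslant0}\theta_ju^j+\sum_{j<0}\theta_jv^{-j}\in\Lambda[u,v]/(uv-\pi)
\]
which restricts to $\pi^2$ times the trace of $\varphi$ on each branch. The outer branch belongs to level $n+1$, with coordinate $u$. The inner branch belongs to level $n$, with coordinate $1/v$. We substitute $v=\pi/u$ and $u=\pi/v$ in turn and compare coefficients. Modulo $\pi^{n-2}$ this gives
\[
\tau_{n+1,0}\equiv\tau_{n,0},\qquad
\tau_{n,j}\equiv\pi^j\tau_{n+1,j}\ \ (j>0),\qquad
\tau_{n+1,j}\equiv\pi^{-j}\tau_{n,j}\ \ (j<0).
\]
For $j>0$, iterating towards higher levels shows that $\pi^{n-2}$ divides $\tau_{n,j}$. For $j<0$, induction on $n$ shows that $\pi^{n-n_1}$ divides $\tau_{n,j}$. So the traces converge to an element of the $\pi$-adic completion $\widehat\Gamma$, uniformly in the choice of lattices.

\emph{Step 3: characteristic polynomials.} Taking $m=0$ shows that the bounded sequence $r_n$ is eventually equal to a constant $r$. By Newton's identities, the characteristic polynomials of $f/y_i$ on $F_\eta$ converge to a monic polynomial $\chi\in\widehat\Gamma[z]$ of degree $r$. The Cayley--Hamilton theorem then gives:
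\begin{equation}\label{eq:CH}
\text{for each $t$ and all large $n$, }\ \chi(f/y_i)\text{ kills }F_\eta/\pi^t\text{ for every lattice.}
\end{equation}

\emph{Step 4: gluing.} Let $\chi'$ come from another choice of open set and trivialization. Rescale its variable so that it also corresponds to $f/y_i$. Both $\chi$ and $\chi'$ then have coefficients in the completed local ring of $\mathbf P_R^{d-1}$ at the generic point of the special fibre. The module $F_\eta$ over this ring does not depend on the choices.

Lift the matrices of $f/y_i$ on $F_\eta$, formed with the first choice, to characteristic zero. Their eigenvalues converge to the roots of $\chi$. By \eqref{eq:CH} for $\chi'$, the values of $\chi'$ at these eigenvalues tend to zero. So every root of $\chi$ is a root of $\chi'$, and by symmetry the converse holds.

Thus $\chi$ and $\chi'$ have the same squarefree part. This part has coefficients in $\widehat\Gamma$, which is a normal domain. The coefficients therefore glue to sections of line bundles on formal projective space. We obtain a homogeneous polynomial $\mu_f\in R[y_1,\dots,y_d,z]$ which is monic in $z$. Put
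\[
g_f=\mu_f(y_1,\dots,y_d,f)^r .
\]
This is a section of a power of $\mathcal N$, so on each chart it is a homogeneous element of $S$ of positive degree. Since $\chi$ divides the $r$-th power of its squarefree part, \eqref{eq:CH} also holds for $g_f$.

Let the $g_i$ be the $g_f$, as $f$ runs through a finite generating set of $H^0(\bP,\mathcal N)$. Let $\Sigma\subseteq\bP$ be their common zero locus. If $y_1,\dots,y_d$ all vanished at a point of $\Sigma$, then so would every $f$, which is impossible. So $\Sigma$ is finite over $\mathbf P_R^{d-1}$. The zero set $C$ of the $g_i$ in $T^*X$ is the union of the zero section and the cone over $\Sigma_K$. It has dimension $d$.

\emph{Step 5: the zero section.} It remains to treat the components of $Z(N_n)$ which lie in the zero section. Let $\cU_0\subseteq\cX_k$ be the complement of the image of $W$. It is a dense open subset. Over $\cU_0$, the set $Z(N_n)$ lies in the zero section for $n\geqslant n_1$. So $N_n$ is $\cO$-coherent there, and hence locally free, since it carries a connection.

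Over $\cU_0$ the transition maps $N_{n+1}\to N_n$ have dense image, so they are surjective. A nonzero kernel is again locally free, and so increases a multiplicity. By \eqref{eq:mult} the transition maps are isomorphisms for large $n$.

Choose a coherent $\cO$-lattice $L_0$ in the resulting vector bundle. For large $n$, the action of $\pi^n\cL$ sends $L_0$ into $\pi^tL_0$. So $L_0$ is a lattice in $N_n|_{\cU_0}$, and $L_0/\pi^t$ is killed by every homogeneous element of positive degree. Extend $L_0$ to a lattice $L$ in $N_n$. Since \eqref{eq:CH} holds for all lattices, the $g_i$ kill $L/\pi^t$ at every generic point of $Z(N_n)$.
\end{proof}

\section{Proof of the structure theorem}\label{sec:structure}

We use Kashiwara's equivalence \cite{AW2}. For a closed embedding $i$ of smooth rigid spaces, it says that $i_+$ identifies coadmissible modules on the subspace with coadmissible modules which vanish outside it.

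\begin{proof}[Proof of Theorem \ref{thm:B}]
We may treat the irreducible components of $Y$ one at a time. Fix a component, of dimension $e$. Let $C$ be the cone of Proposition \ref{prop:equations}.

\emph{Step 1: coordinates.} Over a general point of our component, the fibre of $C$ has dimension at most $d-e$. So a general $e$-dimensional space of covectors at that point meets $C$ only in zero. We can therefore find a Zariski open $X^\circ$, with \'etale coordinates $x'=(x_1,\dots,x_e)$ and $x''=(x_{e+1},\dots,x_d)$, such that:
\begin{itemize}
\item[$\star$] $Y^\circ=Y\cap X^\circ$ is dense in our component and equals $\{x''=0\}$;
\item[$\star$] at each point of $Y^\circ$, the span of $dx'$ meets $C$ only in zero.
\end{itemize}
By Kashiwara's equivalence, $M|_{X^\circ}=i_+M'$ with $M'$ coadmissible. We have $M'\neq0$ by the minimality of $Y$. It remains to show that $M'$ is $\cO$-coherent.

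Let $V\subseteq X^\circ\cap U$ be an affinoid, where $U$ comes from a chart, and put $V'=V\cap Y$. Shrink $V$ around $V'$ and rescale $x''$. Taylor expansion in $x''$ then identifies $\cO(V)$ with $\cO(V')\langle x''\rangle$.

For large $n$ put $\xi_j=\pi^n\partial/\partial x_j$, and consider the Banach algebras
\[
D_n^V=\cO(V)\langle\xi',\xi''\rangle,\qquad D_n'=\cO(V')\langle\xi'\rangle .
\]
We give them the integral forms with power-bounded coefficients. These forms are commutative modulo $\pi^{n-c'}$, for a constant $c'$. Let $M_n^V$ and $M_n'$ be the corresponding towers of $M(V)$ and $M'(V')$. By the definition of $i_+$,
\begin{equation}\label{eq:kash}
M_n^V=M_n'\langle\xi''\rangle,
\end{equation}
where $x_j$ acts as $-\pi^n\partial/\partial\xi_j$ for $j>e$.

For a suitable constant $a$, the ring $\mathcal A_{n+a}(\cU)$ maps to the integral form of $D_n^V$, and $M_n^V$ is obtained from $M_{n+a}(\cU)$ by base change. Rewrite the $g_i$ in the new coordinates, which multiplies them by fixed scalars. Proposition \ref{prop:equations} then gives, for every $t$ and all large $n$, a lattice $L\subseteq M_n^V$ with $g_iL\subseteq\pi^tL$.

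\emph{Step 2: restricting the equations.} Assume that $n\geqslant2t+c'$, and put
\[
L_1=\sum_\beta(x''/\pi^t)^\beta L .
\]
By \eqref{eq:kash} this module is bounded. The commutator of $x''/\pi^t$ with an integral operator is $\pi^t$ times an integral operator. So $L_1$ is a lattice, and $g_iL_1\subseteq\pi^tL_1$. By construction we also have $x''L_1\subseteq\pi^tL_1$.

Let $L'$ be the image of $L_1$ in $M_n^V/\xi''M_n^V=M_n'$. It is a lattice, and $L'/\pi^t$ is killed by the polynomials $g_i'$ obtained from $g_i$ by setting $x''=\xi''=0$.

\emph{Step 3: finiteness.} By our choice of coordinates, the $g_i'$ have no common zero with $\xi'\neq0$. By the Nullstellensatz there are $b,m\geqslant1$, independent of $n$ and $t$, such that $\pi^b\xi_j^m$ is an integral combination of the $g_i'$ for each $j\leqslant e$. Taking $t=b+m$, we find that for all large $n$
\[
\xi_j^mL'\subseteq\pi^mL'\qquad(1\leqslant j\leqslant e).
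\]

This has two consequences. First, each $\xi_j$ is nilpotent on $L'/\pi$, so $M_n'$ is finite over $\cO(V')$. Second, the operators $\xi_j/\pi$ are power-bounded on $M'_n$, so the action of $D_n'$ extends to $D_{n-1}'$. The transition map
\[
M_n'\to M_{n-1}'=D_{n-1}'\otimes_{D_n'}M_n'
\]
therefore has a retraction. It is also a map of finite $\cO(V')$-modules with dense image, so it is an isomorphism.

Thus the tower $M_n'$ is eventually constant, and $M'(V')$ is finite over $\cO(V')$. The affinoids $V'$ cover $Y^\circ$ admissibly. So $M'$ is $\cO$-coherent, and hence is a vector bundle with integrable connection \cite[\S7]{AW2}.
\end{proof}

\section{On the necessity of the hypothesis}\label{sec:sharp}

The following example is in the spirit of \cite[\S8.1]{ABW}. It applies to flag varieties and to abelian varieties.

\begin{prop}\label{prop:sharp}
Suppose that $X$ is connected and has a nonzero global vector field $\theta$. Then $\mathcal C_X$ is not Noetherian. If $X$ is a curve, then there is a weakly holonomic module of infinite length which is not $\cO$-coherent on any nonempty open subset.
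\end{prop}

\begin{proof}
Cover $X$ by finitely many affinoids with free Lie lattices, and scale $\theta$ so that it lies in each of these lattices. Put $M^{(j)}=\Dc/\Dc(1-\pi^j\theta)$ for $j\geqslant1$. The ring $\Dc$ is faithfully flat over the finite-order operators \cite[Theorem B]{ABW}. So $M^{(j)}$ is nonzero on every nonempty open subset.

For $j>n$ the operator $1-\pi^j\theta$ is a unit at level $n$, so $M^{(j)}_n=0$. Therefore $\prod_jM^{(j)}$ is coadmissible. Its finite partial sums form a strictly increasing chain on every nonempty open subset. If $X$ is a curve, each $M^{(j)}$ has grade one, so the product is weakly holonomic.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:curves}]
A curve of genus at least two has an ample model, so Theorems \ref{thm:A} and \ref{thm:B} give (ii)--(iv). A curve of genus at most one has a nonzero vector field, so (ii)--(iv) all fail by Proposition \ref{prop:sharp}.
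\end{proof}

\appendix
\section{Two lemmas on flat modules}

Let $\Lambda$ be a local $R/\pi^n$-algebra which is flat over $R/\pi^n$ and has maximal ideal $(\pi)$.

\begin{lem}\label{lem:euler}
Let $n\geqslant3$, and let $C$ be a perfect complex over $\Lambda$ on which multiplication by $\pi$ is null-homotopic. Then $\chi(C\otimes^{\mathbf L}\Lambda/\pi)=0$.
\end{lem}

\begin{proof}
Represent $C$ by a minimal complex of finite free modules, with differential $\pi\delta$. A null-homotopy $\sigma$ satisfies $\pi(\delta\sigma+\sigma\delta)=\pi$. We also have $\pi^2\delta^2=0$. Since $n\geqslant3$, it follows that $\delta^2=0$ and $\delta\sigma+\sigma\delta=1$ modulo $\pi$. So $\delta$ makes the graded vector space $C/\pi$ into a contractible complex.
\end{proof}

Put $T=\Lambda[u,v]/(uv-\pi)$, and let $T'$ be the product of the localizations of $T$ at its two minimal primes.

\begin{lem}\label{lem:trace}
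Let $G$ be a finite $T$-module which is flat over $\Lambda$, and let $\varphi$ be an endomorphism of $G$. Then $G\otimes_TT'$ is projective over $T'$. If $\tau\in T'$ is the trace of $\varphi$ on it, then $\pi^2\tau$ lies in the image of $T$.
\end{lem}

\begin{proof}
Projectivity holds because $T'/\pi$ is a product of fields and $G$ is flat over $\Lambda$.

For $\lambda\in R^\times$ put $w=u+\lambda v$. Then
\[
T=\Lambda[w][u]/(u^2-wu+\lambda\pi),
\]
and $T'$ is the localization of $T$ at the generic point of $\Spec\Lambda[w]$. Let $\ell:T\to\Lambda[w]$ take the coefficient of $u$. It generates $\operatorname{Hom}_{\Lambda[w]}(T,\Lambda[w])$ freely over $T$. The trace map of $T$ over $\Lambda[w]$ is $x\mapsto\ell((u-\lambda v)x)$.

The module $G$ is finite over $\Lambda[w]$ and flat over $\Lambda$, so it is perfect over $\Lambda[w]$. Hence there is $\theta_\lambda\in T$ such that
\[
\tr_{\Lambda[w]}(x\varphi\mid G)=\ell(\theta_\lambda x)\qquad\text{for all }x\in T .
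\]
After localizing, transitivity of traces gives $\theta_\lambda=(u-\lambda v)\tau$ in $T'$. Therefore
\[
\pi^2\tau=\pi uv\,\tau=u(\theta_1-\theta_{1+\pi}).\qedhere
\]
\end{proof}

\begin{thebibliography}{ABW21}

\bibitem[ABW21]{ABW} K. Ardakov, A. Bode and S. Wadsley. $\Dc$-modules on rigid analytic spaces III: weak holonomicity and operations. \emph{Compos. Math.} 157, 2021. arXiv:1904.13280.

\bibitem[AW18]{AW2} K. Ardakov and S. Wadsley. $\Dc$-modules on rigid analytic spaces II: Kashiwara's equivalence. \emph{J. Algebraic Geom.} 27, 2018.

\bibitem[AW19]{AW1} K. Ardakov and S. Wadsley. $\Dc$-modules on rigid analytic spaces I. \emph{J. Reine Angew. Math.} 747, 2019.

\bibitem[BD18]{BD} D. Brotbek and L. Darondeau. Complete intersection varieties with ample cotangent bundles. \emph{Invent. Math.} 212, 2018.

\bibitem[Bod21]{Bode1} A. Bode. Six operations for $\Dc$-modules on rigid analytic spaces. arXiv:2110.09398.

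\bibitem[Bod25]{Bode2} A. Bode. Holonomic $\Dc$-modules on rigid analytic spaces. arXiv:2512.08838.

\bibitem[FL83]{FL} W. Fulton and R. Lazarsfeld. Positive polynomials for ample vector bundles. \emph{Ann. of Math.} 118, 1983.

\bibitem[Ful98]{Ful} W. Fulton. \emph{Intersection theory}. Second edition, Springer, 1998.

\bibitem[Hal25]{Hal} R. Hallopeau. Characteristic cycles for coadmissible $\mathcal D$-modules on smooth rigid analytic curves. arXiv:2508.08348.

\bibitem[Lau83]{Lau} G. Laumon. Sur la cat\'egorie d\'eriv\'ee des $\mathcal D$-modules filtr\'es. In \emph{Algebraic geometry (Tokyo/Kyoto, 1982)}, Lecture Notes in Math. 1016, Springer, 1983.

\bibitem[Liu02]{Liu} Q. Liu. \emph{Algebraic geometry and arithmetic curves}. Oxford University Press, 2002.

\bibitem[LMW20]{LMW} Y. Liu, L. Maxim and B. Wang. Aspherical manifolds, Mellin transformation and a question of Bobadilla--Koll\'ar. arXiv:2006.09295.

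\bibitem[Rei26]{Rei} J. Reichardt. On $\Dc$-modules of finite length on rigid analytic spaces. arXiv:2604.24173.

\bibitem[Soo25]{Soor} A. Soor. $\Dc$-modules are quasi-coherent sheaves on an analytic stack. arXiv preprint, November 2025.

\bibitem[ST03]{ST} P. Schneider and J. Teitelbaum. Algebras of $p$-adic distributions and admissible representations. \emph{Invent. Math.} 153, 2003.

\bibitem[Xie18]{Xie} S.-Y. Xie. On the ampleness of the cotangent bundles of complete intersections. \emph{Invent. Math.} 212, 2018.

\end{thebibliography}
\end{document}
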